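\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The simplification of Lagrangian and Legendrian caustics by corrugation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of \'Alvarez-Gavela's $h$-principle, which reduces the tangencies of a Lagrangian or Legendrian submanifold with a Lagrangian or Legendrian foliation to nested double folds. The proof includes the $C^0$-close, relative and parametric forms. It rests on three explicit deformations of smooth embeddings. It uses no holonomic approximation, no singular Lagrangians and no theorem from the surgery of singularities.
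\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of results}

\subsection{Panoramic overview}

\'Alvarez-Gavela showed in \cite{AG} that a caustic which can be removed formally can be reduced to folds by a Hamiltonian isotopy. We prove his theorem in full by a more elementary route. It is stated as Theorem \ref{main} below, and the following special case conveys its content.

\begin{corollary}
Let $L\subset T^*B$ be a closed Lagrangian submanifold. Suppose that along $L$ the vertical distribution is homotopic, through Lagrangian distributions, to one transverse to $L$. Then after a $C^0$-small Hamiltonian isotopy the projection $L\to B$ has only fold singularities.
\end{corollary}

The proof in \cite{AG} is the only one known to us. It approximates a rotation of the tangent planes by the Gauss maps of Lagrangians with cuspidal singularities. The rotation is performed in many steps, and each step must carry along the cusps created by the earlier ones. This calls for the refined holonomic approximation lemmas of the separate paper \cite{AG2}, a procedure for sharpening cusps, triangulations in general position and a local model with six interdependent parameters. At the end the cusps are smoothed and Entov's surgery \cite{En} is applied.

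Our induction carries much less information: it only asks that the level sets of one function on $L$ have no tangent direction in common with a given Lagrangian distribution. This is a $C^1$-open condition on a smooth embedding, so there are no singularities to protect along the way. All wrinkles are created afterwards, in a single step. The only inputs are the neighbourhood theorems, isotopy extension for curves in a cylinder, and basic differential topology.

\subsection{Singularities of tangency}

Let $M$ be a symplectic manifold of dimension $2n$ or a contact manifold of dimension $2n+1$, and let $\cF$ be a Lagrangian or Legendrian foliation of $M$. We write $(E,\omega)$ for the symplectic vector bundle $TM$ in the first case and for the contact distribution in the second. Contact structures are co-oriented until Remark \ref{coor}. Manifolds have no boundary unless we say otherwise.

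We work with families from the start. A family of Lagrangian or Legendrian embeddings $f^z:L\to M$, with $z$ in a manifold $Z$ of dimension $m\geq0$, means an embedding $f:Z\times L\to Z\times M$ of the form $(z,q)\mapsto(z,f^z(q))$. Every object may depend smoothly on $z$. Tangent spaces, differentials and flows are taken with $z$ fixed, and $TL$ is identified with its image under $df$. Coordinates on $Z\times L$ are \emph{fibered} if the first $m$ of them come from $Z$.

The \emph{singular locus} $\Sigma\subset Z\times L$ is the set where $TL\cap T\cF\neq0$. It is the zero set of the determinant of $TL\to E/T\cF$. We call $\Sigma$ \emph{regular} where this determinant vanishes transversely on $Z\times L$. There $\Sigma$ is a hypersurface, the \emph{kernel} $TL\cap T\cF$ is a line, and $\Sigma$ has its Maslov co-orientation \cite{A}. The \emph{folds} are the regular points at which the kernel is transverse to $\Sigma$.

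\subsection{Wrinkles and double folds}

\begin{definition}\label{defw}
Let $D\subset Z\times L$ be a compact domain. Assume that near $\partial D$ the singular locus is regular and equal to $\partial D$, and that the Maslov co-orientation points everywhere into $D$ or everywhere out of $D$.
\begin{itemize}
\item $D$ is a \emph{wrinkle} if, in some fibered coordinates $(z,\hat q,q_n)\in\bR^m\times\bR^{n-1}\times\bR$ near $D$, we have $D=\{|z|^2+|\hat q|^2+q_n^2\le1\}$ and the kernel along $\partial D$ is spanned by $\partial/\partial q_n$. The \emph{hull} of a wrinkle is $D$ itself.
\item $D$ is a \emph{double fold} if, in some fibered coordinates $(z,\sigma,t)\in\bR^m\times S^{n-1}\times\bR$ near $D$, we have $D=\{|z|^2+t^2\le1\}$, the kernel along $\partial D$ is spanned by $\partial/\partial t$, and the spheres $z\times S^{n-1}\times0$, $|z|\le1$, bound a smooth family of balls in $L$. Its \emph{hull} is the union of $D$ and these balls.
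\end{itemize}
A finite collection of such domains is \emph{nested} if, for any two of them, either the hulls are disjoint or the hull of one lies in the interior of the other domain. We say that the singularities \emph{consist of} the collection if $\Sigma$ is the union of the boundaries.
\end{definition}

For $m=0$ these are the notions of \cite{AG}. The boundary of a wrinkle has folds on two hemispheres and pleats on the equator; it is called a regularized wrinkle there. A double fold is an annulus between two topologically trivial spheres of folds with opposite Maslov co-orientations. For $m>0$ we obtain the fibered versions, which are born and die through embryos over $|z|=1$.

\subsection{Main results}

A \emph{tangential rotation} of $f$ is a homotopy $G_t\subset E$ of Lagrangian plane fields along $f$ which starts at $G_0=TL$ and is stationary outside a compact set.

\begin{theorem}[{\cite[Theorem 1.11]{AG}}]\label{main}
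Let $f:L\to M$ be a Lagrangian or Legendrian embedding which has a tangential rotation ending transverse to $\cF$. Then, for some compactly supported Hamiltonian isotopy $\varphi_t$, the singularities of $\varphi_1\circ f$ consist of nested double folds.
\end{theorem}

We prove it in the following form.

\begin{theorem}\label{full}
Let $f:Z\times L\to Z\times M$ be a family of Lagrangian or Legendrian embeddings, let $W\subset Z\times M$ be open and put $\Omega=f^{-1}(W)$. Let $G_t$ be a tangential rotation which is stationary outside a compact subset of $\Omega$ and satisfies $G_1\pitchfork\cF$ on $\Omega$. Then there is an arbitrarily $C^0$-small family of Hamiltonian isotopies $\varphi_t$, compactly supported in $W$, such that the singularities of $\varphi_1\circ f$ in $\Omega$ consist of nested double folds. The same holds with wrinkles in place of double folds.
\end{theorem}

This contains the three refinements of Theorem \ref{main} given in \cite{AG}.
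\begin{itemize}
\item \emph{$C^0$-close.} The isotopy is $C^0$-small, and $W$ may be any neighbourhood of the image of $f$.
\item \emph{Relative.} If $G_t$ is stationary near a closed set $A\subset Z\times L$, choose $W$ with $\Omega=(Z\times L)\setminus A$. Then $\varphi_t$ is the identity near $f(A)$.
\item \emph{Parametric.} The manifold $Z$ is arbitrary, and $A$ may contain $Z'\times L$ for any closed $Z'\subset Z$. For a compact parameter space with $G_t$ stationary near its boundary, as in \cite[Theorem 6.9]{AG}, take $Z$ to be the interior.
\end{itemize}

\subsection{Idea of the proof}

Choose a Morse function $s$ on $L$. At its critical points the rotation is easy to realize. Elsewhere we have the hyperplane field $\tau=\ker ds$.

The first deformation achieves $\tau\cap T\cF=0$. We factor the rotation into symplectic transvections and absorb each of them by one corrugation. After this, the singularities are governed by a single angle function $\theta$, and $\Sigma=\{\theta\in\pi\bZ\}$.

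The second deformation replaces $\theta$ by a rapidly oscillating function whose singular levels are nested spheres. To do so we need embedded plane curves with a prescribed direction at each value of the parameter. They are obtained by taking the speed to be a Gaussian function of the direction.

The third deformation turns each wrinkle into a double fold. It adds a thin spike to the second derivative of a generating function.

\subsection{Corrugation, wrinkling and surgery}

Several of the ideas have a history; see the survey \cite{AG3}. Corrugating in one principal direction at a time, and adjusting the speed of a loop to fix its average, belong to Gromov's convex integration \cite{Gr}. Rank one decompositions were used for Lagrangian tangencies in \cite{AG} and \cite{AGEN}. Correcting one function only on the locus where the others fail is the principle of the removal of singularities of Gromov and Eliashberg \cite{GE}. The plan of first immersing a family of parallel hypersurfaces and then folding goes back to Po\'enaru \cite{Po}. Wrinkles, and the idea of chopping them into small ones, are due to Eliashberg and Mishachev \cite{EM1,EM2}. Spring \cite{Sp} simplified tangencies of smooth submanifolds by convex integration, and del Pino and Toussaint \cite{PT} extended wrinkling to higher jet spaces. Our third deformation is a case of the surgery of Eliashberg \cite{El} and Entov \cite{En}, used for the same purpose in \cite{AG}. We carry it out by a formula so that the parametric case can be checked directly.

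What we have not found in earlier work is the corrugation of Section \ref{wig}, which removes all Lagrangian singularities of corank at least two, and the one-step wrinkling of Section \ref{wri}.

\subsection{Outline of the paper}

Section \ref{rot} defines the angle function and factors the rotation. Sections \ref{wig}, \ref{wri} and \ref{simp} contain the three deformations. Theorem \ref{full} is deduced in Section \ref{end}.

\section{Lagrangian and Legendrian rotations}\label{rot}

\subsection{Standard tools}

We use the following two facts, both of which hold with parameters.

\begin{itemize}
\item[(A)] Let $\nu\subset E$ be a Lagrangian complement to $TL$ along a Lagrangian or Legendrian submanifold $L$. Then a neighbourhood of $L$ is isomorphic to a neighbourhood of the zero section in $(T^*L,dp\wedge dq)$, respectively in $(T^*L\times\bR,\ker(d\zeta-p\,dq))$, so that $\nu$ is tangent to the cotangent fibres. If $\nu=T\cF|_L$, the leaves of $\cF$ can be taken to be the cotangent fibres. See \cite[\S\S6--7]{W} and \cite[\S2.5]{Ge}. (For the last assertion in the contact case, identify the local leaf space with $L\times\bR$ and send each point to the projection of its contact hyperplane.) We speak of a \emph{Weinstein neighbourhood with vertical $\nu$}.
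\item[(B)] An isotopy of embeddings of a circle in the cylinder $\bC/\bZ$ which sweeps out zero signed area at all times extends to a compactly supported Hamiltonian isotopy. The Hamiltonian can be taken to vanish for those parameters for which the isotopy is stationary.
\end{itemize}

Fix the data of Theorem \ref{full}. Shrinking $W$ without changing $\Omega$, we assume that $f(\Omega)$ is closed in $W$. A \emph{small move} replaces $f$ by $\varphi_1\circ f\circ\psi$. Here $\varphi_t$ is a Hamiltonian isotopy compactly supported in $W$, $\psi$ is a diffeomorphism which preserves $z$ and is compactly supported in $\Omega$, and both can be taken as $C^0$-small as we wish. Definition \ref{defw} is invariant under such $\psi$, so it suffices to reach the conclusion of Theorem \ref{full} by finitely many small moves.

In a fixed Weinstein neighbourhood, consider Hamiltonians of $C^1$-norm $O(\ve)$ supported over a fixed compact subset of $\Omega$. After multiplication by a fixed cutoff equal to $1$ near the zero section, they generate small moves as $\ve\to0$. The trajectories which start on the zero section stay where the cutoff equals $1$. In particular, passing to the graph of $dh$, or of the $1$-jet of $h$, is a small move when $h$ is $C^1$-small.

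\subsection{The angle function}

Let $s$ be a function without critical points, let $\tau=\ker ds\subset TL$, and let $\gamma\subset E$ be a Lagrangian distribution. A superscript $\omega$ denotes the symplectic orthogonal.

\begin{lemma}\label{split}
If $\tau\cap\gamma=0$, then $k=\gamma\cap\tau^\omega$ is a line field, and there is an $\omega$-orthogonal splitting $E=(\tau\oplus\kappa)\oplus\Pi$ with
\[ TL=\tau\oplus\bR X,\qquad \gamma=\kappa\oplus k,\qquad X\in\Pi,\quad k\subset\Pi,\quad ds(X)=1.\]
\end{lemma}

\begin{proof}
The space $k=(\tau\oplus\gamma)^\omega$ has dimension one. Let $\kappa$ be a complement to $k$ in $\gamma$. Since $\kappa\cap\tau^\omega=0$, the sum $\tau\oplus\kappa$ is symplectic. Its orthogonal $\Pi$ contains $k$ and satisfies $\tau^\omega=\tau\oplus\Pi$. As $\tau\subset TL\subset\tau^\omega$, the intersection $TL\cap\Pi$ is a line complementary to $\tau$ in $TL$.
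\end{proof}

Thus the pair $(TL,\gamma)$ is the sum of a transverse pair and a pair of lines in the plane $\Pi\cong\tau^\omega/\tau$. Orient this plane by $\omega$, with the convention that the pair $(X,ds)\in TL\times T^*L$ is positive in a Weinstein neighbourhood. Choose a Euclidean metric on it. The \emph{angle} $\theta\in\bR/\pi\bZ$ is measured from $\bR X$ to $k$.

By the lemma, the determinant of $TL\to E/\gamma$ is a nonzero multiple of $\sin\theta$. At its zeros the kernel is spanned by $X$. The Maslov co-orientation is that of the pair of lines, so up to a global sign convention it is the direction in which $\theta$ increases.

\begin{definition}
Suppose that $s$ has no critical points on $\Omega$. We say that $f$ is \emph{adapted} to a Lagrangian distribution $\gamma$ on $W$ if $\tau\cap\gamma=0$ on $\Omega$ and the angle has a lift $\theta:\Omega\to\bR$ with values in $(0,\pi)$ outside a compact set.
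\end{definition}

This does not depend on the metric, and it holds if $f\pitchfork\gamma$. By homotopy lifting, it persists along any compactly supported homotopy of $(f,\gamma)$ during which $\tau\cap\gamma=0$.

\subsection{Decomposition into transvections}

A \emph{box} is an open set $V\times U\subset\Omega$, where $U\cong\bR^{n-1}\times I$ and $s$ is the projection to the interval $I$. An \emph{elementary transvection} is an automorphism of $E$ over $W$ of the form
\[ T(e)=e+a\,\omega(v,e)\,v ,\]
where $v$ is a section of $E$ and $a$ is a compactly supported function such that $f^{-1}(\supp a)$ lies in a box. This last condition survives small moves.

\begin{lemma}\label{chain}
Let $s$ be a Morse function on $L$. After a small move, and after deleting from $W$ a closed set on which $f\pitchfork\cF$, the following holds. The function $s$ has no critical points on $\Omega$, and $T\cF=T_N\cdots T_1\gamma_0$, where the $T_j$ are elementary transvections and $\gamma_0$ is a Lagrangian distribution transverse to $f$.
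\end{lemma}

\begin{proof}
The symplectic group fibres over the Lagrangian Grassmannian. Hence $G_t=\Phi_t(TL)$ for a compactly supported path $\Phi_t$ of symplectic automorphisms of $E$ along $f$, with $\Phi_0=\mathrm{id}$. Extend it to $W$ with compact support, by extending and cutting off its generator. Then $\gamma_t=\Phi_{1-t}^{-1}T\cF$ is a compactly supported homotopy from a distribution transverse to $f$ to $T\cF$.

Let $C$ be the critical set of $s$. The homotopy is stationary along $f(Z\times c)$ for all but finitely many $c\in C$. For the remaining $c$, choose paths of linear symplectic maps of $E$ at $f^z(c)$ which take $\gamma_0$ to $\gamma_t$. In Darboux charts these are generated by quadratic Hamiltonians, which we cut off in tiny balls. We get a $C^0$-small isotopy $\varphi_t$ which fixes $f(Z\times C)$ and satisfies $d\varphi_t(\gamma_0)=\gamma_t$ there. Replace $f$ by $\varphi_1\circ f$ and $\gamma_t$ by $(\varphi_1\varphi_t^{-1})_*\gamma_t$. Now $\gamma_t=T\cF$ on $f(Z\times C)$. Nearby, $\gamma_t$ is the graph over $T\cF$ of a small quadratic form. Cutting off this form, we arrange that $\gamma_t=T\cF$ near $f(Z\times C)$ while keeping $\gamma_0\pitchfork f$. Delete $f(Z\times C)$ from $W$.

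Lift again to write $\gamma_t=\Psi_t\gamma_0$, with $\Psi_t$ compactly supported in the new $W$. Subdividing time expresses $\Psi_1$ as a product of automorphisms $\exp(A)$ with $A$ small. For a partition of unity $\chi_i$ we have $\exp(A)=\prod_i\exp(\chi_iA)$. We may therefore assume that $A$ is supported in an open set over which $E$ is trivial and whose preimage under $f$ lies in a box. Choose vectors $v_j\in\bR^{2n}$ whose squares form a basis of $\mathrm{Sym}^2\bR^{2n}\cong\mathfrak{sp}(2n)$. The map
\[(a_j)\longmapsto\prod_j\big(\mathrm{id}+a_j\,\omega(v_j,\cdot)\,v_j\big)\in Sp(2n)\]
is a local diffeomorphism at $0$. Its inverse factors $\exp(A)$ into elementary transvections.
\end{proof}

\section{Wiggling embeddings}\label{wig}

\subsection{Absorbing one transvection}

This section is devoted to the inductive step.

\begin{theorem}\label{step}
Suppose that $f$ is adapted to $\gamma$ and that $T$ is an elementary transvection. Then after a small move $f$ is adapted to $T\gamma$.
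\end{theorem}

Put $T_t=\mathrm{id}+ta\,\omega(v,\cdot)v$, so that $T_t^{-1}=T_{-t}$. It suffices to deform $f$, keeping $\tau\cap\gamma=0$, until $\tau\cap T_t\gamma=0$ for all $t\in[0,1]$.

Let $K=f^{-1}(\supp a)$. Choose a cutoff $\chi$ with values in $[0,1]$ which is compactly supported in the box and equals $1$ on $K$. Apply Lemma \ref{split}. Away from $\supp\chi$, interpolate between $X$ and the coordinate field $\partial/\partial s$ of the box. The flow of the resulting field gives fibered coordinates $x=(z,q)=(z,\hat q,s)$ on the box in which $X=\partial/\partial s$ near $\supp\chi$.

Take a Weinstein neighbourhood whose vertical is the sum of $\kappa$ and a line in $\Pi$, and let $(\hat p,p_n)$ be the dual coordinates. Along $\supp\chi$ the space $\kappa$ is spanned by the $\partial/\partial\hat p_i$, so
\[ \gamma=\{d\hat q=0,\ y=0\},\qquad y=\alpha_1\,ds+\alpha_2\,dp_n,\qquad(\alpha_1,\alpha_2)=(\sin\theta,-\cos\theta). \]
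Along the zero section we may assume $\omega=dp\wedge dq$, since in the contact case the nonzero factor between the two can be absorbed in $a$. We regard $a$, $v$ and $Y=d\hat q(v)\in\bR^{n-1}$ as functions of $x$.

\subsection{Corrugations}

Let $\bT=\bR/2\pi\bZ$. Consider functions $H$ and $\sigma$ of $x$ and of fast variables $(w,u)\in\bT^{n-1}\times\bT$. Assume that they vanish for $x\notin\supp\chi$ and that $|\sigma_u|<1$. Set
\[ h_\ve(x)=\ve^2H(x,q/\ve),\qquad \psi_\ve^{-1}(x)=\big(z,\ \hat q,\ s+\ve\,\sigma(x,q/\ve)\big). \]
For small $\ve$ the second formula defines a diffeomorphism. Let $f_\ve$ be the graph of $dh_\ve$, or of the $1$-jet of $h_\ve$, precomposed with $\psi_\ve$. This is a small move. At the point of the graph over $x$, the plane $df_\ve(\tau)$ is within $O(\ve)$ of
\[ \tau'(x,w,u)=\big\{(\dot q,\ \Hess H\cdot\dot q)\ :\ \dot q=(\dot w,\dot u),\quad(1+\sigma_u)\,\dot u+\sigma_w\cdot\dot w=0\big\}, \]
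evaluated at $(w,u)=q/\ve$. The Hessian is taken in the fast variables only.

The map $d\hat q$ is an isomorphism from $\tau'$ to $\bR^{n-1}$, so $\tau'\cap\gamma=0$. The same holds for $(rH,r\sigma)$ with $r\in[0,1]$. By compactness, for small $\ve$ the embedding $f_\ve$ is joined to $f$ through embeddings with $\tau\cap\gamma=0$. Again by compactness, Theorem \ref{step} follows from the next lemma.

\begin{lemma}\label{cell}
We can choose $H$ and $\sigma$ so that $\tau'\cap T_t\gamma=0$ for all $(x,w,u)$ and all $t\in[0,1]$.
\end{lemma}

\subsection{The choice of corrugation}

\begin{proof}[Proof of Lemma \ref{cell}]
Only $x\in K$ matters, and there $\chi=1$. Let $e=e(x,w,u)$ be the unique vector in $\tau'$ with $d\hat q(e)=Y$.

Suppose that $0\ne e'\in\tau'\cap T_t\gamma$. Then $e'-ta\,\omega(v,e')v\in\gamma$. Since $e'\notin\gamma$, we can rescale $e'$ so that $ta\,\omega(v,e')=1$. Then $e'-v\in\gamma$, which forces $e'=e$ and
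\begin{equation}\label{bad}
y(e)=y(v),\qquad a\,\omega(v,e)\ge1 .
\end{equation}
We must prevent these two conditions from holding together. Put
\begin{gather*}
A(u)=\alpha_1-2\alpha_2\sin u,\qquad B(u)=-3\alpha_1\cos u+\tfrac12\alpha_2\sin2u,\qquad\beta(w)=\sum_{i=1}^{n-1}2^i\cos w_i,\\
H=\chi\cdot\big(\sin u+\delta B(u)\beta(w)\big)+C\,a\,g(x,w),\qquad\sigma=-\chi\,\delta A(u)\beta(w).
\end{gather*}
The small constant $\delta>0$, the function $g$ and the large constant $C$ will be chosen in this order. The functions $A$ and $B$ are designed to satisfy
\[ (\alpha_1-\alpha_2\sin u)\,A+\alpha_2B'=1 .\]

\emph{Choice of $\delta$.} Write $\partial_Y$ for the derivative in $w$ along $Y$. The vector $e$ has $\dot w=Y$ and $\dot u=\delta A\,\partial_Y\beta/(1-\delta A'\beta)$. Hence
\[ y(e)=(\alpha_1+\alpha_2H_{uu})\,\dot u+\alpha_2\,\delta B'\,\partial_Y\beta=\delta\,\big(1+O(\delta)\big)\,\partial_Y\beta .\]
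This does not involve $g$ or $C$. Fix $\delta$ so small that $|\sigma_u|<1$ and the factor $1+O(\delta)$ is positive.

Let $R\subset K\times\bT^{n-1}\times\bT$ be the compact set where $y(e)=y(v)$, and let $R'$ be its projection to $K\times\bT^{n-1}$. On $R'$ the function $\partial_Y\beta$ has the same sign as $y(v)$, which depends only on $x$. On the other hand, if $Y\neq0$ then the trigonometric sum $t\mapsto\beta(w+tY)$ is not constant. Indeed, terms with equal frequency cannot cancel, since each $2^i$ exceeds the sum of the smaller coefficients. A nonconstant trigonometric sum is not monotone, so its derivative takes both signs. We conclude:
\begin{equation}\label{escape}
\text{if $Y\ne0$ at $x$, then for every $w$ there is $t\in\bR$ with $(x,w+tY)\notin R'$.}
\end{equation}

\emph{Choice of $g$.} Let $\rho(x,w)\geq0$ be a smooth function with zero set $R'$, and define
\[ g(x,w)=\int_{-\infty}^{\infty}\exp(-|t|)\,\rho(x,w+tY)\,dt .\]
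This function is smooth and nonnegative. By \eqref{escape} it is positive wherever $Y\ne0$. Two integrations by parts give $\partial_Y^2g=g-2\rho$, so $\partial_Y^2g=g$ on $R'$.

\emph{Choice of $C$.} The last term of $H$ adds $Ca\Hess g\cdot Y$ to the $\hat p$-component of $e$ and changes nothing else. Therefore on $R$ we have
\[ a\,\omega(v,e)=c_0-C\,a^2g ,\]
where the continuous function $c_0$ is the value of the left side for $C=0$. On the compact set $R\cap\{c_0\ge1\}$ we have $a\ne0$ and $Y\ne0$, hence $a^2g>0$. On the rest of $R$ we have $c_0<1$ and $a^2g\ge0$. So for large $C$ we get $a\,\omega(v,e)<1$ on all of $R$, and \eqref{bad} never holds.
\end{proof}

\section{Wrinkling embeddings}\label{wri}

\subsection{Wrinkling in one step}

\begin{theorem}\label{wrinkle}
If $f$ is adapted to $T\cF$, then after a small move its singularities in $\Omega$ consist of nested wrinkles.
\end{theorem}

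We will keep $\tau$ almost fixed and turn the remaining tangent direction along a periodic plane curve. The curve may have to make many full turns, and it must stay embedded.

\subsection{Embedded curves with prescribed direction}

\begin{lemma}\label{curves}
Let $\alpha:\Omega\times\bR/\bZ\to\bR$ be smooth with compact support, and let $K\subset\Omega$ be compact. Suppose that $\alpha(x,\cdot)$ takes both signs for $x\in K$ and is odd for $x\notin K$. Then there is a compactly supported family of Hamiltonians $h_t(x,\cdot)$ on $\bC/\bZ$ whose time one maps restrict on $\bR/\bZ$ to curves $c_x$ with
\[ c_x'(u)\in\bR_{>0}\cdot e^{i\alpha(x,u)} .\]
\end{lemma}

\begin{proof}
Choose $\ell>\max|\alpha_u|$, and $N>0$ with $e^{3N/4}>8\ell$. Let $b\geq0$ be a smooth function on $\bR$ which is positive exactly on $(0,1)$. Consider the following functions of $x$:
\[ I=\int_0^1e^{-N\alpha^2}\sin\alpha\,du,\qquad I_\pm=\int_0^1b(\pm\alpha)\,|\sin\alpha|\,du .\]
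Then $I=0$ outside $K$, and $I_\pm>0$ on $K$. Choose a smooth function $R\ge|I|$ with compact support in $\{I_+I_->0\}$, and define the speed
\[ r=e^{-N\alpha^2}+\frac{R-I}{2I_+}\,b(\alpha)+\frac{R+I}{2I_-}\,b(-\alpha). \]
The last two terms are nonnegative, they vanish where $|\alpha|\ge1$, and they make $\int_0^1r\sin\alpha\,du=0$.

Fix $x$. Let $J\subset\bR$ be a compact interval of positive length, and let $\alpha_J$ be the value of $\alpha$ on $J$ which is closest to $0$. We claim that
\begin{equation}\label{chord}
\int_Jr\cos\big(t(\alpha-\alpha_J)\big)\,du>0\qquad\text{for all }t\in[0,1].
\end{equation}
Since $\alpha$ vanishes in every period, $\alpha_J=0$ whenever $|J|\geq1$. Cutting a long interval into pieces of length between $1$ and $2$, we may assume $|J|\le2$. Put $d=|\alpha-\alpha_J|$, so that $|\alpha|=|\alpha_J|+d$ on $J$. The integrand is positive where $d\le1$. If $d>1$ somewhere, then $J$ contains an interval of length $1/(2\ell)$ on which $d\le1/2$. The integral is then at least
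\[ \frac1{4\ell}\,e^{-N(|\alpha_J|+1/2)^2}-2\,e^{-N(|\alpha_J|+1)^2}, \]
which is positive by the choice of $N$. This proves \eqref{chord}.

By \eqref{chord}, $\int_Jre^{it\alpha}du\neq0$ for every $J$. Hence
\[ c_{x,t}(u)=\int_0^ure^{it\alpha}\,du\ \Big/\int_0^1re^{it\alpha}\,du \]
is an injective immersion $\bR\to\bC$ with $c_{x,t}(u+1)=c_{x,t}(u)+1$. It defines an isotopy of embeddings $\bR/\bZ\to\bC/\bZ$. At $t=1$ the denominator is real, and it is positive by \eqref{chord}, so $c_{x,1}$ has the required direction. At $t=0$ we have a reparametrization of $\bR/\bZ$, which we join linearly to the identity. Translate each curve vertically so that it encloses zero signed area with $\bR/\bZ$. The whole isotopy is stationary where $\alpha(x,\cdot)=0$. Now apply (B).
\end{proof}

\subsection{Proof of Theorem \ref{wrinkle}}

Take a Weinstein neighbourhood over $\Omega$ whose vertical equals $T\cF$ outside a compact set, and a vector field $X$ tangent to $L$ with $ds(X)=1$. Identify $\tau^\omega/\tau$ with $\bC$ by sending $X$ to $1$ and the covector $ds$ to $i$. Then the lifted angle $\theta$ equals $\pi/2$ outside a compact set $K\subset\Omega$.

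\emph{Step 1: the desired angle.} Choose finitely many balls $|x-x_j|\le2r_j$ in fibered charts $x=(z,\hat q,s)$ of $\Omega$, such that the balls $|x-x_j|\le r_j/2$ cover $K$. Choose disjoint intervals $|u-u_j|\le2\rho$ in $(0,1/2)$, and put
\[ Q_j(x,u)=|x-x_j|^2/r_j^2+(u-u_j)^2/\rho^2 .\]
Let $b$ be a smooth function with $b'<0$ on $[0,1)$, $b=0$ on $[1,\infty)$, $b(1/4)>\max|\theta-\pi/2|$ and $b(0)\in\pi\bZ$. Define a function on $\Omega\times\bR/\bZ$ by
\[ \Theta_0(x,u)=\frac\pi2+\sum_j\Big(b\big(Q_j(x,u)\big)-b\big(Q_j(x,-u)\big)\Big),\qquad|u|\le\tfrac12 .\]
The bumps in this sum have disjoint supports. So $\{\Theta_0\in\pi\bZ\}$ is cut out transversely and is a finite union of ellipsoids $\{Q_j(x,\pm u)=\text{const}\}$. Any two of the solid ellipsoids are disjoint or strictly nested.

The function $\alpha=\theta-\Theta_0$ satisfies the hypotheses of Lemma \ref{curves}. Indeed it is odd in $u$ for $x\notin K$, and it has opposite signs at $u=\pm u_j$ when $|x-x_j|\leq r_j/2$. Let $h_t(x,u+iv)$ and $c_x$ be given by that lemma.

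\emph{Step 2: the move.} For a phase $u_0\in\bR/\bZ$ consider the Hamiltonian
\[ \ve^2\,h_t\big(x,\ u_0+s/\ve+i\,p(X)/\ve\big) \]
on $T^*L$. It has $C^1$-norm $O(\ve)$ for bounded $p$, so it produces a small move $f\mapsto f_\ve$. In the variables $q$, $P=p/\ve$ and $u=u_0+s/\ve$, with $v=P(X)$, Hamilton's equations read
\[ \dot q=\ve\,h_vX,\qquad\dot u=h_v,\qquad\dot P=-h_u\,ds-\ve\,\big(h_q+h_v\,P(\partial_qX)\big). \]
Treating $u$ as an independent variable, we have a system which does not involve $u_0$ and is smooth in $\ve$ up to $\ve=0$. At $\ve=0$ the point $q$ is fixed, $P=v\,ds$ along solutions starting at $P=0$, and $u+iv$ follows the flow of $h_t(x,\cdot)$. Therefore $f_\ve(x)=\Psi(x,u_0+s/\ve,\ve)$ for a smooth map
\[ \Psi(x,u,\ve)=x+\ve\Big(\big(\mathrm{Re}\,c_x(u)-u\big)X+\mathrm{Im}\,c_x(u)\,ds\Big)+O(\ve^2). \]
In the contact case we use the contact lift of the same flow. The extra coordinate $\zeta$ is $\ve^2$ times a smooth function of $(x,u,\ve)$, so the formula is unchanged.

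The differential $df_\ve$ is the value at $u=u_0+s/\ve$ of
\[ \Delta(x,u,\ve)=d_q\Psi+\ve^{-1}\,\partial_u\Psi\otimes ds .\]
This is smooth up to $\ve=0$, where it is the identity on $\tau$ and sends $X$ to $\mathrm{Re}\,c_x'\,X+\mathrm{Im}\,c_x'\,ds$. Its image is a Lagrangian plane for all $(x,u,\ve)$, because $u_0$ is arbitrary. For small $\ve$ we can thus apply Lemma \ref{split} to $\Delta$ and $T\cF$. We obtain an angle $\Theta_\ve(x,u)$, and a vector $X_\ve(x,u)\in TL$ with $ds(X_\ve)=1$ which spans the kernel where $\Theta_\ve\in\pi\bZ$. Both are smooth in $(x,u,\ve)$. At $\ve=0$ the angle is $\theta-\alpha$, which is the function $\Theta_0$ of Step 1.

\emph{Step 3: the singular locus.} For small $\ve$ the set $\{\Theta_\ve\in\pi\bZ\}$ is still cut out transversely. Each ellipsoid $\{Q=c\}$ of Step 1 is replaced by a hypersurface $\{Q_\ve=c\}$, where $Q_\ve\to Q$ in $C^\infty$, and the nesting is unchanged. The singular locus of $f_\ve$ is the intersection of these hypersurfaces with the graph $\{u=u_0+s/\ve\}\cong\Omega$. By Sard's theorem we can choose $u_0$ so that the intersection is transverse. Then the singular locus is regular.

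Near each solid ellipsoid the graph consists of finitely many affine sheets $s=s_0+\ve u$. Use $(z,\hat q,u)$ as coordinates on a sheet. In these coordinates the Hessian of $Q_\ve$ is positive definite and $\ve X_\ve=\partial/\partial u+O(\ve)$ in $C^\infty$, uniformly over all sheets and phases. A fibered change of the coordinates $\hat q$ which is $C^\infty$-close to the identity turns $\ve X_\ve$ into $\partial/\partial u$ and keeps the Hessian positive definite. So $D=\{Q_\ve\le c\}$ is a compact convex subset of the sheet. By transversality it is empty or has nonempty interior.

In the second case we complete squares near $D$. Taylor's formula at the minimum in $u$ gives $Q_\ve=\min_uQ_\ve+\tilde u^2$, where $\tilde u$ is smooth and $\partial\tilde u/\partial u>0$. The function $\min_uQ_\ve$ of $(z,\hat q)$ again has positive definite Hessian. Repeat with each $\hat q_i$, then with each $z_i$, and rescale. This triangular change of coordinates is fibered, preserves the direction $\partial/\partial u$ and takes $D$ to the unit ball. The function $\Theta_\ve$ increases inwards along all of $\partial D$ or outwards along all of $\partial D$. Hence $D$ is a wrinkle. The wrinkles are nested because the solid ellipsoids are. \qed

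\section{The simplification of singularities}\label{simp}

\subsection{From wrinkles to double folds}

\begin{proposition}\label{open}
Let $D\subset\Omega$ be a wrinkle with coordinates $x=(z,\hat q,q_n)$, let $\delta>0$ be small, and let $N=\{1-3\delta<|x|<1+3\delta\}$. After a small move which changes $f$ only in $N$, the singular locus in $N$ is the boundary of a double fold $D'$. Moreover $D'$ contains $D\setminus N$, and its hull lies in $D\cup N$.
\end{proposition}

\begin{proof}
Take $\delta$ so small that $\Sigma\cap N=\partial D$. For $|z|\le1+\delta$ let $S_z\subset L$ be the boundary of the half ball $\{|x|\le1+2\delta,\ q_n\ge0\}$, with its corner rounded away from $D$. Let $S$ be the union of these spheres and put $S'=S\cap\{|x|\ge1-2\delta\}$. The double fold will be the union of $D$ and a thin neighbourhood of part of $S$.

\emph{Step 1: a generating function.} The set $S'$ meets $\Sigma$ only in the equator $\partial D\cap\{q_n=0\}$, where the kernel is transverse to $S_z$. So $TS_z\cap T\cF=0$ along $S'$, and the hyperplane field $TS_z$ has an angle $\theta$. It vanishes only on the equator. By the condition on the Maslov co-orientation, it lifts to a function with values in $(-\pi,\pi)$ which has one sign inside $D$ and the opposite sign outside.

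The line at angle $(\theta+\pi)/2$ in $TS_z^\omega/TS_z$ differs from the lines of $L$ and of $\cF$. Take a Weinstein neighbourhood whose vertical induces this line, and let $P$ be the conormal bundle of $S'$ in it. Near $S'$ we have $P\pitchfork\cF$. Apply (A) to $P\cong S'\times\bR$ and $\cF$. We get coordinates $(\sigma,y)\in S_z\times\bR$, with dual coordinates $(p_\sigma,t)$, in which the leaves of $\cF$ are the cotangent fibres.

Along $S'$ we have $TL\cap TP=TS_z$. Hence $(z,\sigma,t)$ are fibered coordinates on a tube $S'\times[-2t_0,2t_0]\subset N$. Choose the sign of $(y,t)$ so that $t$ increases into the half balls. On $L$ the form $y\,dt-p_\sigma\,d\sigma$ is closed and vanishes along $t=0$, so it has a primitive $F$. Thus $L$ is given by
\[ y=F_t,\qquad p_\sigma=-F_\sigma\qquad(\text{and }\zeta=tF_t-F\text{ in the contact case}). \]
For any embedding of this form the singular locus is $\{F_{tt}=0\}$, the kernel is $\partial/\partial t$, and the Maslov co-orientation is the direction in which $F_{tt}$ increases. A compactly supported $C^1$-small change of $F$ is a small move.

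On $S'$ the sign of $F_{tt}$ records the cyclic order of the lines of $P$, $L$ and $\cF$, so it equals the sign of $\theta$. Put $\mu=\pm F_{tt}$, with the sign chosen so that $\mu>0$ inside $D$ and $\mu<0$ outside. We claim that for small $t_0$ and some $C>0$,
\begin{equation}\label{mono}
\sign(t)\,\mu_t<C|\mu|\qquad\text{for }0<|t|\le2t_0 .
\end{equation}
The equator is cut out transversely by $\mu=t=0$. On $\partial D$ the field $\partial/\partial t$ is a positive multiple of $\partial/\partial q_n$, so $\mu_t$ is a negative multiple of $q_n$ there. Hence $\mu_t=0$ and $\mu_{tt}<0$ on the equator. It follows that $\mu_t=A\mu-Bt$ near the equator, for smooth functions $A$ and $B>0$. Away from the equator $|\mu|$ is bounded below if $t_0$ is small. This proves \eqref{mono}.

Shrink $t_0$ further so that $\partial q_n/\partial t>0$ at the points of the tube which lie in $D$, and so that for some $c>0$ we have $\mu>c$ over the inner edge $S'\cap\{|x|=1-2\delta\}$ and $\mu<-c$ for $|z|\ge1+\delta/3$.

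\emph{Step 2: the spike.} We use three auxiliary functions.
\begin{itemize}
\item $\eta$ is smooth and convex, with $\eta(\mu)=\max(-\mu,0)$ for $|\mu|\ge c$. Thus $\eta(\mu)\geq\max(-\mu,0)$, $\eta(0)>0$ and $-1\le\eta'\le0$.
\item $\lambda=\lambda(|z|)$ is nonincreasing, equals $2$ for $|z|\le1+\delta/3$, vanishes near $|z|=1+\delta$, and crosses the value $1$ transversely at $|z|=r_0$.
\item $b(u)=\exp\big(-u^2/(1-u^2)\big)$ for $|u|<1$, and $b=0$ elsewhere. Note that $b'\le-b$ where $u>0$ and $b\le1/2$.
\end{itemize}
For $\ve<t_0$ put
\[ \tilde\mu=\mu+\lambda\,\eta(\mu)\,b(t/\ve). \]
Integrate $\pm(\tilde\mu-\mu)$ twice in $t$, starting from $t=0$. Multiply the result by a fixed cutoff in $t$ which equals $1$ on $[-t_0,t_0]$ and is supported in $(-2t_0,2t_0)$, and add it to $F$. This change of $F$ has compact support in the interior of the tube. It is $O(\ve)$ in $C^1$, and it is $O(\ve)$ in $C^\infty$ on $|t|\ge t_0$. So it is a small move. On $|t|\ge t_0$ it only displaces the folds of $\partial D$ slightly, and we keep the name $D$ for the displaced domain. On $|t|\le t_0$ the new singular locus is $\{\tilde\mu=0\}$. Let $D'=D\cup\{|t|\le t_0,\ \tilde\mu\ge0\}$.

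\emph{Step 3: the shape of $D'$.} For $|z|\ge1+\delta/3$ we have $\tilde\mu=\mu\cdot(1-\lambda\,b(t/\ve))$. There the singular locus is regular, and
\begin{equation}\label{birth}
D'=\Big\{|z|\le r_0,\quad t^2\le\ve^2\,\frac{\log\lambda}{1+\log\lambda}\Big\}.
\end{equation}
For $|z|\le1+\delta/3$ we have $\lambda=2$, so $\tilde\mu=\mu+2\eta(\mu)>0$ at $t=0$. Consider a zero of $\tilde\mu$ with $t>0$. If $t\ge\ve$, then $\mu=0$ and $\tilde\mu_t<0$ by \eqref{mono}. If $t<\ve$, then $-\mu=2\eta(\mu)\,b$, which forces $\mu<0$ and $b\le1/2$. Therefore $0\le1+2\eta'b\le1$, and for $\ve<1/C$ we get
\[ \tilde\mu_t=(1+2\eta'b)\,\mu_t+2\eta\,b'/\ve\ \le\ C|\mu|-|\mu|/\ve\ <\ 0 .\]
In the same way $\tilde\mu_t>0$ at every zero with $t<0$. So the new singular locus in $N$ is regular and equal to $\partial D'$. Its Maslov co-orientation is everywhere inward or everywhere outward, as it was for $D$.

Let $V$ be a vector field near $D'$ which equals $\partial/\partial t$ where $F$ was changed, equals $\partial/\partial q_n$ outside the tube, and is a convex combination of the two in between. It spans the kernel along $\partial D'$ and is transverse to $S$. It increases $q_n$ on $D$ and increases $t$ on the added part. Over $|z|<r_0$ it points out of $D'$ on the positive side of $S$ and into $D'$ on the negative side. Hence each of its orbits in $D'$ is a segment which meets $S$ exactly once. Using the time along these orbits as the coordinate $t$, we have
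\[ D'=\{|z|\le r_0,\quad t_-(z,\sigma)\le t\le t_+(z,\sigma)\},\]
where $t_-<0<t_+$ are smooth for $|z|<r_0$ and are given by \eqref{birth} near $|z|=r_0$. There the bound on $t^2$ is a smooth positive multiple of $r_0^2-|z|^2$. A rescaling of $z$ and an affine change of $t$ on each orbit now give the model of Definition \ref{defw}. The spheres $S_z$ bound the rounded half balls, which lie in $D\cup N$.
\end{proof}

\subsection{The $h$-principle for the simplification of singularities}\label{end}

\begin{proof}[Proof of Theorem \ref{full}]
Apply Lemma \ref{chain}. The embedding $f$ is transverse to $\gamma_0$, hence adapted to it. Applying Theorem \ref{step} to $T_1,\dots,T_N$ in turn, we make $f$ adapted to $T\cF$. By Theorem \ref{wrinkle}, after one more small move the singularities consist of nested wrinkles. This proves the statement about wrinkles.

Now apply Proposition \ref{open} to each wrinkle, using thin shells with disjoint closures. Disjoint wrinkles give double folds with disjoint hulls. If one wrinkle lies inside another, then the hull of the first double fold lies in the interior of the second. So the double folds are nested. We have made finitely many small moves, and the theorem follows.
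\end{proof}

Theorem \ref{main} is the case in which $Z$ is a point and $W=M$.

\subsection{Final remarks}

\begin{remark}\label{coor}
The contact structure $\xi$ need not be co-orientable. In general $\omega$, the Hamiltonians and the $1$-jets in (A) take values in the line bundle $TM/\xi$, to which we give the structure group $\{\pm1\}$. Theorem \ref{step} and Proposition \ref{open} are proved over boxes and balls, which we may take contractible, so that this bundle is trivial there. In Section \ref{wri}, the quantities $\theta-\pi/2$, $\Theta_0-\pi/2$ and $\alpha$ are sections of it. The speed $r$ of Lemma \ref{curves} is unchanged when $\alpha$ changes sign, and the curves are replaced by their complex conjugates. Hence the local Hamiltonians patch by a partition of unity in $x$, and the proof is otherwise the same.
\end{remark}

\begin{remark}
The proof never approximates the rotation $G_t$. In particular we bypass, and do not reprove, the approximation theorem for wrinkled Lagrangian and Legendrian embeddings in \cite[\S5]{AG}. For the prescription of singularities and the other applications of Theorem \ref{main} we refer to \cite[\S6]{AG}.
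\end{remark}

\end{document}
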